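\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\inv}{{\mathrm{inv}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}

\title[Short proofs for $L^p$~UHF algebras]{Short proofs of the amenability
 and nonisomorphism theorems for $L^p$~UHF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
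Phillips showed that an $L^p$~UHF algebra built from diagonal similarities
is amenable exactly when it is isomorphic to the corresponding spatial
algebra, and he gave twelve further equivalent conditions.
He also showed that each supernatural number is realized by uncountably many
nonisomorphic algebras of this kind.
We give short elementary proofs of both theorems.
The first comes from averaging the single matrix $(1 + s^* s)^{-1}$
over an approximate diagonal.
The second comes from a dimension count,
which needs no perturbation theory
and gives an explicit continuum of examples.
We also show that for $p \neq 2$ the first theorem fails
if the similarities are not required to be diagonal.
\end{abstract}

\maketitle

Let $p \in [1, \infty).$
The spatial $L^p$~UHF algebras of~\cite{Ph1} are the infinite tensor products
of matrix algebras acting in the standard way on finite dimensional
$l^p$~spaces.
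In~\cite{Ph2}, Phillips replaces each standard representation
by a direct sum of representations $x \mapsto s x s^{-1},$ with $s$ diagonal,
and proves two main theorems about the resulting algebras.
Theorem~4.10 of~\cite{Ph2} states that fourteen conditions are equivalent.
They include amenability, approximate innerness of the tensor flip,
and isomorphism or similarity to the spatial algebra.
Theorem~5.14 of~\cite{Ph2} provides, for any choice of matrix sizes,
a family of these algebras indexed by the countable ordinals,
in which no member has a nonzero continuous homomorphism to a later one.
We give simpler proofs of both theorems in full
(Theorem~\ref{T_Main} and Theorem~\ref{T_Many}).

The hard part of the first theorem is that amenability bounds
the condition numbers $\| s \| \cdot \| s^{-1} \|$
of the tensor products~$s$ of the similarities.
The proof in~\cite{Ph2} (Lemma~4.1 through Theorem~4.7)
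corrects an approximate diagonal so that it commutes exactly
with a matrix subalgebra,
determines the form of its matrix coefficients,
and applies to them an inequality for sums of vectors
with suitably chosen phases.
We need none of these steps.
Averaging $q = (1 + s^* s)^{-1}$ over an approximate diagonal
gives a scalar~$c.$
The bound on $s q$ controls $|c| \cdot \| s \|,$
the bound on $(1 - q) s^{-1}$ controls $|1 - c| \cdot \| s^{-1} \|,$
and $c$ and $1 - c$ cannot both be small.
For $p = 2$ this works for arbitrary similarities,
so Theorem~4.11 of~\cite{Ph2}, on similarity to a C*-algebra,
no longer needs a separate proof.

The proof of the second theorem in~\cite{Ph2} (Lemmas 5.6 through~5.13)
uses Johnson's stability theorem for approximately multiplicative
maps~\cite{J2} to move a homomorphism into a finite stage,
and then to remove tensor factors one at a time.
Gardella and Lupini~\cite{GL} later proved that these algebras
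are not classifiable by countable structures.
Their argument restricts the matrix sizes
and uses the same perturbation method.
We never correct an approximately multiplicative map.
Compression to a corner gives such a map
from a matrix algebra to a smaller one,
and a nonzero element of its kernel gives the required estimate.

Several ideas used here are taken from earlier work.
Twisting one leg of an approximate diagonal by~$s$
is done in Lemma~4.6 of~\cite{Ph2}.
The matrix~$q$ is a corner of the orthogonal projection onto the graph of~$s.$
Averaging projections over a diagonal is standard (see~\cite{CL}),
and invariant complements of graphs are a basic tool
in Gifford's work~\cite{Gf} on algebras of Hilbert space operators.
The easier implications in Theorem~\ref{T_Main},
and the dense range maps and the transfinite recursion in Theorem~\ref{T_Many},
follow the ideas of~\cite{Ph2}.
We include their proofs, and assume no result of~\cite{Ph2}.
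Beyond elementary functional analysis, the proofs use only
Johnson's characterization of amenability by approximate diagonals.

Section~\ref{Sec_Norm} describes the algebras and their norms.
Section~\ref{Sec_Amen} contains the first theorem,
followed by an example which answers Question~4.12 of~\cite{Ph2}
negatively for $p \neq 2.$
Section~\ref{Sec_Many}, which is independent of Section~\ref{Sec_Amen},
contains the second theorem.

\section{The algebras and their norms}\label{Sec_Norm}

This section fixes notation and records some elementary facts.
Throughout, $p \in [1, \infty)$ is fixed
and measure spaces are $\sm$-finite.
An isomorphism of Banach algebras is bicontinuous but need not be isometric.
We write $\| \cdot \|_p$ for the operator norm on $M_d$ coming from~$l^p_d,$
and $M_d^p$ for $M_d$ with this norm.
The standard matrix units are denoted $e_{j, k}.$

If $a \in L (L^p (X))$ and $b \in L (L^p (Y)),$
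then by Fubini's theorem $a \otimes b$ is an operator on $L^p (X \times Y)$
of norm $\| a \| \cdot \| b \|.$
For closed subalgebras $A \subset L (L^p (X))$ and $D \subset L (L^p (Y)),$
the algebra $A \otimes_p D$ is the closed span of the operators $a \otimes b$
with $a \in A$ and $b \in D.$

\begin{dfn}[Definitions 3.2, 3.11, and 3.18 of~\cite{Ph2}]\label{D_Alg}
For each $n \geq 1,$ suppose given:
\begin{itemize}
\item
an integer $d (n) \geq 2$ and a finite or countable set~$I_n$;
\item
a function $s_n \colon I_n \to M_{d (n)}$ whose range contains~$1$
and has as its closure a compact set $K_n$ of invertible matrices;
\item
a function $f_n \colon I_n \to (0, 1]$ with sum~$1.$
\end{itemize}
Let $X_n = \{ 1, \ldots, d (n) \} \times I_n,$
with mass $f_n (i) / d (n)$ at $(j, i),$
and let $X = \prod_{n} X_n$ be the product probability space.
Define $\rho_n \colon M_{d (n)} \to L (L^p (X_n))$ by
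\[
\rho_n (x) = \bigoplus_{i \in I_n} s_n (i) x s_n (i)^{-1}.
\]
Set $r (n) = d (1) \cdots d (n)$ and
$F_n = M_{d (1)} \otimes \cdots \otimes M_{d (n)} = M_{r (n)},$
and define $\sm_n \colon F_n \to L (L^p (X))$ by
$\sm_n (x) = (\rho_1 \otimes \cdots \otimes \rho_n) (x) \otimes 1.$
The algebra determined by these data is
$A = {\overline{\bigcup_n \sm_n (F_n)}}.$
Its supernatural number is the formal product $\prod_n d (n).$
We call the data \emph{diagonal} if every $s_n (i)$ is a diagonal matrix.
\end{dfn}

\begin{ntn}\label{N_P}
Embed $F_n$ in $F_{n + 1}$ by $x \mapsto x \otimes 1,$
and set $F = \bigcup_n F_n.$
The norm $\| \cdot \|_p$ is well defined on~$F.$
The maps $\sm_n$ identify $F$ with a dense subalgebra of~$A,$
whose norm we write as $\| \cdot \|_A.$
Set
\[
K_{\leq n} = \{ t_1 \otimes \cdots \otimes t_n \colon t_j \in K_j \}
  \subset F_n,
\qquad
R_n = \max_{t \in K_n} \| t \|_p \| t^{-1} \|_p,
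\]
and
\[
P_n = R_1 \cdots R_n = \max_{s \in K_{\leq n}} \| s \|_p \| s^{-1} \|_p,
\qquad
P = \sup_n P_n \in [1, \infty].
\]
Note that $1 \in K_{\leq n} \subset K_{\leq n + 1}.$
\end{ntn}

The representation $\rho_1 \otimes \cdots \otimes \rho_n$
is the $l^p$~direct sum of the conjugations by the matrices
$s_1 (i_1) \otimes \cdots \otimes s_n (i_n),$
and these matrices are dense in~$K_{\leq n}.$
The weights $f_j$ do not affect operator norms.
Hence
\begin{equation}\label{Eq_Norm}
\| x \|_A = \sup_{s \in K_{\leq n}} \| s x s^{-1} \|_p
\qquad (x \in F_n).
\end{equation}
Here $n$ may be increased at will, so
\begin{equation}\label{Eq_Dom}
\| x \|_p \leq \| x \|_A
\quad {\mbox{and}} \quad
\| s x s^{-1} \|_p \leq \| x \|_A
\qquad (x \in F, \ s \in K_{\leq n}, \ n \geq 1).
\end{equation}

When each $I_n$ has one point, we call the resulting algebra~$B.$
It is the completion of $F$ for $\| \cdot \|_p,$
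and it is the \emph{spatial $L^p$~UHF algebra}
with the same supernatural number as~$A.$
(Nothing is lost by fixing this model.
Up to isometric isomorphism, neither $B$ nor $B \otimes_p B$
depends on the model, by Theorem~3.10 and Corollary~1.13 of~\cite{Ph1}.
Our proofs do not use this fact.)
The norms of $\rho_n,$ $\sm_n,$ and their tensor squares
are always computed using $\| \cdot \|_p$ on the domain.

\begin{lem}\label{L_Basic}
In the situation of Definition~\ref{D_Alg}:
\begin{enumerate}
\item\label{L_Basic_Norm}
$\| \rho_n \| = R_n$ and $\| \sm_n \| = P_n.$
\item\label{L_Basic_Kp}
The identity map of $F$ extends to a contractive unital homomorphism
$\kp \colon A \to B,$
and $\kp \otimes \id_A \colon A \otimes_p A \to B \otimes_p A$
is contractive as well.
The map $\kp$ is bounded below if and only if $P < \infty,$
and it is then an isomorphism.
\item\label{L_Basic_Sq}
The algebra $A \otimes_p A$ also arises from Definition~\ref{D_Alg},
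using diagonal data if $A$ does.
For this algebra, the roles of $\rho_n,$ $\sm_n,$ $R_n,$ $P,$ $B,$ and $\kp$
are played by $\rho_n \otimes \rho_n,$ $\sm_n \otimes \sm_n,$
$R_n^2,$ $P^2,$ $B \otimes_p B,$ and $\kp \otimes \kp.$
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L_Basic_Norm}), conjugation by~$s$ takes the rank one operator
$\omega (\cdot) \xi$ to $\omega (s^{-1} \, \cdot) s \xi.$
The functional $\omega$ and the vector $\xi$ can be chosen independently,
so conjugation by~$s$ has norm exactly $\| s \|_p \| s^{-1} \|_p.$
Take the supremum over $K_n$ or over~$K_{\leq n}.$

For~(\ref{L_Basic_Kp}), the map $\kp$ exists by~(\ref{Eq_Dom}).
The direct sum decomposition which gave~(\ref{Eq_Norm}) also shows that
the norm of $z \in F_n \otimes A$ in $A \otimes_p A$
is the supremum over $s \in K_{\leq n}$ of the norms of
$(s \otimes 1) z (s \otimes 1)^{-1}$ in $M_{r (n)}^p \otimes_p A.$
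The term with $s = 1$ is the norm of $z$ in $B \otimes_p A.$
By~(\ref{L_Basic_Norm}),
$P$ is the best constant in the inequality $\| x \|_A \leq P \| x \|_p$ on~$F.$
Since $\kp$ has dense range, the last assertion follows.

For~(\ref{L_Basic_Sq}),
identify $X \times X$ with $\prod_n (X_n \times X_n),$
and use the sizes $d (n)^2,$ the sets $I_n \times I_n,$
the similarities $s_n (i) \otimes s_n (j),$
and the weights $f_n (i) f_n (j).$
\end{proof}

Both main proofs use compression to the upper left corner
in all tensor factors after the $n$th.

\begin{lem}\label{L_Corner}
Define a linear map $E_n \colon F \to F_n$ by
\[
E_n (x \otimes y_{n + 1} \otimes \cdots \otimes y_k)
 = (y_{n + 1})_{1, 1} \cdots (y_k)_{1, 1} \, x
\qquad (x \in F_n, \ y_j \in M_{d (j)}).
\]
Then $E_n$ is an $F_n$-bimodule map which is the identity on~$F_n,$
and it is contractive both for $\| \cdot \|_p$ and for $\| \cdot \|_A.$
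Its continuous extension $E_n \colon A \to F_n$
satisfies $\lim_n E_n (a) = a$ for all $a \in A.$
\end{lem}

\begin{proof}
The algebraic statements are clear.
For $k > n,$ let
$e = 1_{F_n} \otimes e_{1, 1} \otimes \cdots \otimes e_{1, 1} \in F_k.$
Then $e$ commutes with~$F_n,$ and
\begin{equation}\label{Eq_Corner}
e x e = E_n (x) e \quad (x \in F_k),
\qquad
\| y e \|_p = \| y \|_p \quad (y \in F_n).
\end{equation}
So $E_n$ is contractive for $\| \cdot \|_p.$
It commutes with conjugation by elements of~$K_{\leq n},$
so it is contractive for $\| \cdot \|_A$
by (\ref{Eq_Norm}) and~(\ref{Eq_Dom}).
The limit relation holds on~$F,$ and therefore on~$A.$
\end{proof}

\begin{lem}\label{L_RankOne}
Let $x \in M_r$ satisfy $\| x \|_p = 1,$ and let $1 \leq j \leq r.$
Then $e_{j, j} = u x v$ for some $u, v \in M_r$
with $\| u \|_p = \| v \|_p = 1.$
\end{lem}

\begin{proof}
Choose a vector $\xi$ and a functional~$\omega,$ both of norm one,
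with $\omega (x \xi) = 1.$
With $\delta_j$ the $j$th standard basis vector,
put $v \eta = \eta_j \xi$ and $u \eta = \omega (\eta) \delta_j.$
\end{proof}

\section{Amenability and the spatial algebra}\label{Sec_Amen}

We first recall the terms which occur in the theorem.
Let $A$ be a unital Banach algebra.
The projective tensor product $A \ptp A$ is an $A$-bimodule via
$x (a \otimes b) y = x a \otimes b y,$
and $\Delta \colon A \ptp A \to A$ is given by $\Delta (a \otimes b) = a b.$
An \emph{approximate diagonal} is a bounded net $(m_{\ld})$ in $A \ptp A$
such that $\Delta (m_{\ld}) \to 1$ and
$a m_{\ld} - m_{\ld} a \to 0$ for all $a \in A.$
By a theorem of Johnson (\cite{J1}; see Theorem 2.2.4 of~\cite{Rn}),
$A$ is amenable if and only if it has an approximate diagonal.
It is \emph{symmetrically amenable}~\cite{J3} if it has one
whose terms are fixed by the flip $a \otimes b \mapsto b \otimes a.$

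A closed unital subalgebra $A \subset L (L^p (X))$
has \emph{approximately inner $L^p$-tensor flip}
if there are invertible elements $v_{\ld} \in A \otimes_p A,$
with the nets $(v_{\ld})$ and $(v_{\ld}^{-1})$ bounded,
such that $v_{\ld} (a \otimes b) v_{\ld}^{-1} \to b \otimes a$
for all $a, b \in A.$
If this is required only for $b = 1,$
we say that $A$ has \emph{approximately inner $L^p$-tensor half flip}.

The next proposition is the heart of the proof.

\begin{prp}\label{P_Key}
Let $A$ be as in Definition~\ref{D_Alg},
and assume that the data are diagonal or that $p = 2.$
If $A$ has an approximate diagonal $(m_{\ld})$
with $\| m_{\ld} \| \leq M$ for all~$\ld,$
then $P \leq M^2.$
\end{prp}

\begin{proof}
Fix~$n,$ and choose a positive multiple $s$ of an element of $K_{\leq n}$
such that
\[
\| s \|_p = \| s^{-1} \|_p = P_n^{1/2}.
\]
Scalars do not affect conjugation, so (\ref{Eq_Dom}) holds for~$s.$
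Set $q = (1 + s^* s)^{-1} \in F_n.$
Since $q s^* s = 1 - q,$ we have
$(s q)^* (s q) = (1 - q) q \leq \frac{1}{4}$
and $(1 - q) s^{-1} = (s q)^*.$
Therefore
\begin{equation}\label{Eq_Half}
\| s q \|_p \leq \tfrac{1}{2}
\qquad {\mbox{and}} \qquad
\| (1 - q) s^{-1} \|_p \leq \tfrac{1}{2}.
\end{equation}
Indeed, either $p = 2,$ or these matrices are diagonal
and their norms do not depend on~$p.$

Define bounded $F_n$-bimodule maps $S, T \colon A \ptp A \to F_n$ by
\[
S (a \otimes b) = E_n (a q b)
\qquad {\mbox{and}} \qquad
T (a \otimes b) = E_n (a (1 - q) b).
\]
For $a, b \in F$ we have
\begin{align*}
s \, S (a \otimes b) & = E_n \big( s a s^{-1} \cdot s q \cdot b \big),
\\
T (a \otimes b) \, s^{-1}
 & = E_n \big( a \cdot (1 - q) s^{-1} \cdot s b s^{-1} \big).
\end{align*}
By Lemma~\ref{L_Corner}, (\ref{Eq_Dom}), and~(\ref{Eq_Half}),
the norm $\| \cdot \|_p$ of each right hand side
is at most $\frac{1}{2} \| a \|_A \| b \|_A.$
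Density of $F$ and the definition of the projective norm now give
\begin{equation}\label{Eq_ST}
\| s \, S (m_{\ld}) \|_p \leq \tfrac{1}{2} M
\qquad {\mbox{and}} \qquad
\| T (m_{\ld}) \, s^{-1} \|_p \leq \tfrac{1}{2} M.
\end{equation}

Pass to a subnet along which $S (m_{\ld})$ converges
in the finite dimensional space~$F_n.$
For $x \in F_n$ we have
$x S (m_{\ld}) - S (m_{\ld}) x = S (x m_{\ld} - m_{\ld} x) \to 0,$
so the limit is a scalar~$c.$
Since $S + T = E_n \circ \Delta,$ also $T (m_{\ld}) \to 1 - c.$
Taking limits in~(\ref{Eq_ST}), we obtain
\[
P_n^{1/2}
 \leq |c| \cdot \| s \|_p + |1 - c| \cdot \| s^{-1} \|_p
 \leq M.
\qedhere
\]
\end{proof}

For the converse we use the usual diagonal of a finite group.

\begin{lem}\label{L_Group}
Let $A$ be as in Definition~\ref{D_Alg}.
Suppose that each $F_n$ is spanned by a finite subgroup
$G_n \subset \inv (F_n)$ with $\| g \|_A = 1$ for all $g \in G_n.$
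Then $A$ is symmetrically amenable.
In particular, $B$ is symmetrically amenable.
\end{lem}

\begin{proof}
The element $m_n = \card (G_n)^{-1} \sum_{g \in G_n} g \otimes g^{-1}$
is fixed by the flip, has norm at most~$1,$ and satisfies $\Delta (m_n) = 1.$
We have $a m_n = m_n a$ for $a \in G_n,$ hence for $a \in F_n.$
By density, $a m_n - m_n a \to 0$ for all $a \in A.$
For~$B,$ take $G_n$ to be the group of signed permutation matrices.
\end{proof}

The conditions below are numbered as in Theorem~4.10 of~\cite{Ph2}.

\begin{thm}\label{T_Main}
Let $A \subset L (L^p (X))$ be as in Definition~\ref{D_Alg},
and assume that the data are diagonal or that $p = 2.$
Let $B$ be the spatial $L^p$~UHF algebra with the same supernatural number.
Then each of the following conditions is equivalent to $P < \infty$:
\begin{enumerate}
\item\label{M_Iso}
$A$ is isomorphic to~$B.$
\item\label{M_IsoSq}
For some isomorphism $\ph \colon A \to B,$
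the map $\ph \otimes \ph$ extends to an isomorphism
$A \otimes_p A \to B \otimes_p B.$
\item\label{M_Sym}
$A$ is a symmetrically amenable Banach algebra.
\item\label{M_Amen}
$A$ is an amenable Banach algebra.
\item\label{M_Below}
A continuous unital homomorphism $\ph$ from $A$ to a closed unital subalgebra
$C \subset L (L^p (Y))$ is bounded below whenever
$\ph \otimes \id_A$ extends to a bounded map
$A \otimes_p A \to C \otimes_p A.$
\item\label{M_HalfSq}
The $L^p$-tensor half flip of $A \otimes_p A$ is approximately inner.
\item\label{M_Flip}
The $L^p$-tensor flip of $A$ is approximately inner.
\item\label{M_Half}
The $L^p$-tensor half flip of $A$ is approximately inner.
\item\label{M_Sm}
$\sup_n \| \sm_n \| < \infty.$
\item\label{M_SmSq}
$\sup_n \| \sm_n \otimes \sm_n \| < \infty.$
\item\label{M_Rh}
$\sum_n ( \| \rho_n \| - 1 ) < \infty.$
\item\label{M_R}
$\sum_n ( R_n - 1 ) < \infty.$
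\item\label{M_RhSq}
$\sum_n ( \| \rho_n \otimes \rho_n \| - 1 ) < \infty.$
\item\label{M_Sim}
For some invertible $v \in L (L^p (X)),$
the algebra $v A v^{-1}$ is a spatial $L^p$~UHF algebra,
isometrically isomorphic to~$B.$
\end{enumerate}
When $p = 2,$ the algebra $v A v^{-1}$ in~(\ref{M_Sim})
can be taken to be a C*-subalgebra of $L (L^2 (X)).$
\end{thm}

\begin{proof}
\emph{The numerical conditions.}
By Lemma~\ref{L_Basic}, the norms of
$\rho_n,$ $\rho_n \otimes \rho_n,$ $\sm_n,$ and $\sm_n \otimes \sm_n$
are $R_n,$ $R_n^2,$ $P_n,$ and~$P_n^2.$
For numbers $c_n \geq 1,$ the sum $\sum_n (c_n - 1)$
is finite exactly when $\prod_n c_n$ is.
So each of (\ref{M_Sm})--(\ref{M_RhSq}) is equivalent to $P < \infty.$

\emph{Amenability.}
If $P < \infty,$ then Lemma~\ref{L_Basic}(\ref{L_Basic_Kp}),
applied to $A$ and to $A \otimes_p A,$
gives (\ref{M_IsoSq}) with $\ph = \kp.$
Clearly (\ref{M_IsoSq}) implies~(\ref{M_Iso}).
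Lemma~\ref{L_Group} shows that (\ref{M_Iso}) implies~(\ref{M_Sym}),
which implies~(\ref{M_Amen}).
By Proposition~\ref{P_Key}, (\ref{M_Amen}) implies $P < \infty.$

\emph{Flips.}
Suppose $P < \infty.$
The permutation matrix
$v_n = \sum_{j, k} e_{j, k} \otimes e_{k, j} \in F_n \otimes F_n$
is its own inverse, has norm at most $P^2$ in $A \otimes_p A,$
and conjugates $a \otimes b$ to $b \otimes a$ for $a, b \in F_n.$
By density, (\ref{M_Flip}) holds,
and (\ref{M_Flip}) clearly implies~(\ref{M_Half}).

Suppose that (\ref{M_Half}) holds, with
$\| v_{\ld} \|, \| v_{\ld}^{-1} \| \leq M.$
Let $\ph$ be as in~(\ref{M_Below}),
and let $\psi$ be the bounded extension of $\ph \otimes \id_A.$
Then
$\psi (v_{\ld}) (\ph (a) \otimes 1) \psi (v_{\ld}^{-1}) \to 1 \otimes a$
for $a \in A,$
so $\| a \| \leq M^2 \| \psi \|^2 \| \ph (a) \|.$
Thus (\ref{M_Below}) holds.
(This is the argument of Theorem~2.7 of~\cite{Ph2};
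for C*-algebras, compare~\cite{ER}.)
Applying (\ref{M_Below}) to~$\kp$ gives $P < \infty,$
by Lemma~\ref{L_Basic}(\ref{L_Basic_Kp}).

We now know that (\ref{M_Half}) is equivalent to $P < \infty.$
By Lemma~\ref{L_Basic}(\ref{L_Basic_Sq}),
we may apply this equivalence to $A \otimes_p A.$
So (\ref{M_HalfSq}) is equivalent to $P^2 < \infty.$

\emph{Similarity.}
Condition~(\ref{M_Sim}) implies~(\ref{M_Iso}).
Conversely, suppose $P < \infty.$
Take polar decompositions
\[
\| s_n (i)^{-1} \|_p \, s_n (i) = w_n (i) u_n (i),
\]
with $w_n (i)$ positive and $u_n (i)$ unitary.
Either $p = 2$ or all these matrices are diagonal.
In both cases $u_n (i)$ is an isometry of $l^p_{d (n)},$
the spectrum of $w_n (i)$ lies in $[1, R_n],$
and $\| w_n (i)^{\pm 1} - 1 \|_p \leq R_n - 1.$

Apply Definition~\ref{D_Alg} with $u_n$ in place of~$s_n,$
obtaining an algebra $C \subset L (L^p (X))$
and maps $\tau_n \colon F_n \to C.$
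By~(\ref{Eq_Norm}), $C$ is isometrically isomorphic to~$B,$
and so is a spatial $L^p$~UHF algebra.
If $p = 2,$ the $\tau_n$ are *-homomorphisms and $C$ is a C*-algebra.

Let $w_n \in L (L^p (X))$ be $\bigoplus_{i} w_n (i)$
acting in the $n$th tensor factor.
These operators commute, and
$\sum_n \| w_n^{\pm 1} - 1 \| \leq \sum_n (R_n - 1) < \infty.$
So the products $w = \prod_n w_n$ and $v = \prod_n w_n^{-1}$
converge in norm and are inverse to each other.
For $x \in F_n$ and $k \geq n,$ we have
$\sm_n (x) w_1 \cdots w_k = w_1 \cdots w_k \tau_n (x).$
Letting $k \to \infty$ gives $v \sm_n (x) v^{-1} = \tau_n (x).$
Hence $v A v^{-1} = C.$
\end{proof}

In Proposition~\ref{P_Key},
the hypothesis on the data was used only to get~(\ref{Eq_Half}).
It cannot be omitted.

\begin{exa}\label{E_Had}
Let $p \neq 2.$
For all~$n,$ take $d (n) = 2$ and $K_n = \{ 1, h \},$ where
$h = \left( \begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix} \right).$
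We claim that $A$ is symmetrically amenable
but is not isomorphic to any spatial $L^p$~UHF algebra.
So all parts of Question~4.12 of~\cite{Ph2}
have negative answers when $p \neq 2.$

The group $G$ of signed permutation matrices in~$M_2$ is generated by
$e_{1, 2} + e_{2, 1}$ and $e_{1, 1} - e_{2, 2},$
and conjugation by $h$ exchanges these generators.
Thus every element of $K_{\leq n}$ normalizes the group
$G_n = \{ g_1 \otimes \cdots \otimes g_n \colon g_j \in G \},$
which spans~$F_n.$
By~(\ref{Eq_Norm}), $\| g \|_A = 1$ for $g \in G_n.$
So $A$ is symmetrically amenable by Lemma~\ref{L_Group}.

Applying $h$ to $(1, 0)$ and $(1, 1)$ gives
$\| h \|_p \geq \max (2^{1/p}, 2^{1 - 1/p}) > \sqrt{2}.$
Since $h^{-1} = h / 2,$ we get $R_n = \frac{1}{2} \| h \|_p^2 > 1$ for all~$n,$
and so $P = \infty.$
Suppose that $\ph \colon D \to A$ is an isomorphism with $D$ spatial,
and set $\psi = \kp \circ \ph.$
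The algebra $D$ is the closure of an increasing union
of isometric unital copies of algebras~$M_r^p.$
On each copy $\psi$ is injective,
so $\psi (e_{1, 1})$ is a nonzero idempotent.
For $x$ of norm one in such a copy, Lemma~\ref{L_RankOne} gives
\[
1 \leq \| \psi (e_{1, 1}) \| \leq \| \psi \|^2 \| \psi (x) \|.
\]
(This estimate is known; see, for example,~\cite{WZ}.)
So $\psi$ is bounded below, and hence so is~$\kp.$
This contradicts Lemma~\ref{L_Basic}(\ref{L_Basic_Kp}).
\end{exa}

\section{Uncountable families of nonisomorphic algebras}\label{Sec_Many}

In this section the sequence $d$ is fixed but arbitrary,
so that every supernatural number is covered.
We use the algebras of Notation~5.3 of~\cite{Ph2},
and show that a homomorphism into one of them
limits the growth of its parameters.

\begin{ntn}\label{N_Gm}
Let $\gm = (\gm (1), \gm (2), \ldots)$
be a nondecreasing sequence in $[1, \infty).$
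In Definition~\ref{D_Alg}, let $s_n$ enumerate the diagonal matrices
in $M_{d (n)}$ with diagonal entries in $[1, \gm (n)] \cap {\mathbb{Q}},$
and choose any weights~$f_n.$
We call the resulting algebra $B^{\gm}$ and its norm $\| \cdot \|_{\gm}.$
(In~\cite{Ph2} it is called $B_d^{p, \gm}.$)
Thus $K_n$ consists of all diagonal matrices
with diagonal entries in $[1, \gm (n)],$
and $R_n = \gm (n).$
\end{ntn}

\begin{lem}\label{L_Mult}
For $a, b \in B^{\gm}$ and $n \geq 1,$ we have
\[
\| E_n (a b) - E_n (a) E_n (b) \|_{\gm}
 \leq \frac{\| a \|_{\gm} \| b \|_{\gm}}{\gm (n + 1)}.
\]
\end{lem}

\begin{proof}
By density, we may assume that $a, b \in F_k$ with $k > n.$
Let $e$ be as in~(\ref{Eq_Corner}), and set
\[
s = 1_{F_n} \otimes \bigotimes_{j = n + 1}^{k}
     \diag \big( 1, \gm (j)^{-1}, \ldots, \gm (j)^{-1} \big).
\]
Then $e s = e$ and $\| s (1 - e) \|_p \leq \gm (n + 1)^{-1}.$
Let $t \in K_{\leq n},$ and set $x = t a t^{-1}$ and $y = t b t^{-1}.$
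Since $s t$ is a scalar multiple of an element of~$K_{\leq k},$
we have $\| s x s^{-1} \|_p \leq \| a \|_{\gm}.$
Also $\| y \|_p \leq \| b \|_{\gm}.$
Using~(\ref{Eq_Corner}) at the second step, we get
\begin{align*}
\big\| t [ E_n (a b) - E_n (a) E_n (b) ] t^{-1} \big\|_p
& = \| E_n (x y) - E_n (x) E_n (y) \|_p
  = \| e x (1 - e) y e \|_p
\\
& = \| e \cdot s x s^{-1} \cdot s (1 - e) \cdot y e \|_p
  \leq \frac{\| a \|_{\gm} \| b \|_{\gm}}{\gm (n + 1)}.
\end{align*}
Take the supremum over~$t$ and apply~(\ref{Eq_Norm}).
\end{proof}

\begin{prp}\label{P_Growth}
Let $\af$ and $\gm$ be nondecreasing sequences in $[1, \infty),$
and define
\[
{\widetilde{\af}} (n) = r (n) \, [ \af (1) \af (2) \cdots \af (n) ]^3.
\]
If there is a nonzero continuous homomorphism
$\ph \colon B^{\af} \to B^{\gm},$
then the sequence $\gm (n) / {\widetilde{\af}} (n)$ is bounded.
\end{prp}

\begin{proof}
Since $\ph (1)$ is a nonzero idempotent,
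$\| \ph \| \geq \| \ph (1) \|_{\gm} \geq 1.$
Let $n \geq 2,$ set $c = \| \ph \| \af (1) \cdots \af (n) \geq 1,$
and consider the linear map
\[
T = E_{n - 1} \circ \ph |_{F_n} \colon F_n \to F_{n - 1}.
\]
By Lemma~\ref{L_Basic}(\ref{L_Basic_Norm}),
$\| \ph (y) \|_{\gm} \leq c \| y \|_p$ for $y \in F_n.$
So, for $y, z \in F_n$ with $\| y \|_p, \| z \|_p \leq 1,$
Lemmas \ref{L_Corner} and~\ref{L_Mult} give
\begin{equation}\label{Eq_Defect}
\| T (y) \|_{\gm} \leq c
\qquad {\mbox{and}} \qquad
\| T (y z) - T (y) T (z) \|_{\gm} \leq c^2 / \gm (n).
\end{equation}

Since $\dim (F_n) > \dim (F_{n - 1}),$
there is $x \in F_n$ with $\| x \|_p = 1$ and $T (x) = 0.$
For $1 \leq j \leq r (n),$
write $e_{j, j} = u x v$ as in Lemma~\ref{L_RankOne}.
By~(\ref{Eq_Defect}), we have $\| T (u x) \|_{\gm} \leq c^2 / \gm (n),$
and then
\[
\| T (e_{j, j}) \|_{\gm}
 \leq \| T (u x) \|_{\gm} \| T (v) \|_{\gm} + c^2 / \gm (n)
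 \leq 2 c^3 / \gm (n).
\]
Summing over~$j$ yields
\[
\| E_{n - 1} (\ph (1)) \|_{\gm}
 \leq 2 \| \ph \|^3 \, {\widetilde{\af}} (n) / \gm (n).
\]
By Lemma~\ref{L_Corner},
the left hand side converges to $\| \ph (1) \|_{\gm} \geq 1.$
The conclusion follows.
\end{proof}

\begin{thm}\label{T_Many}
Let $p \in [1, \infty),$ and let $d$ be any sequence in $\{ 2, 3, \ldots \}.$
Let $\Lambda$ be either the set of countable ordinals
or the interval $[1, \infty).$
Then there are nondecreasing sequences $\gm_{\ld}$ in $[1, \infty),$
for $\ld \in \Lambda,$
with the following properties whenever $\mu < \ld$:
\begin{enumerate}
\item\label{T_Many_No}
Every continuous homomorphism $B^{\gm_{\mu}} \to B^{\gm_{\ld}}$ is zero.
\item\label{T_Many_Yes}
Some continuous unital homomorphism $B^{\gm_{\ld}} \to B^{\gm_{\mu}}$
has dense range.
\end{enumerate}
In particular, the algebras $B^{\gm_{\ld}}$ are pairwise nonisomorphic.
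\end{thm}

\begin{proof}
We first arrange that
\begin{equation}\label{Eq_Fast}
\lim_{n \to \infty} \gm_{\ld} (n) / {\widetilde{\gm}}_{\mu} (n) = \infty
\qquad (\mu < \ld).
\end{equation}
If $\Lambda = [1, \infty),$ take $\gm_{\ld} (n) = r (n)^{\ld^n}.$
The ratio in~(\ref{Eq_Fast}) is then at least
$r (n)^{\ld^n - 3 n \mu^n - 1},$ which tends to infinity.
For the countable ordinals, start with $\gm_0 = (1, 1, \ldots)$
and proceed by recursion.
Given $\ld > 0,$ list its predecessors as $\mu_1, \mu_2, \ldots,$
allowing repetitions,
and set $\gm_{\ld} (n) = n \max_{j \leq n} {\widetilde{\gm}}_{\mu_j} (n).$
This sequence is nondecreasing and satisfies~(\ref{Eq_Fast}).

Part~(\ref{T_Many_No}) now follows from Proposition~\ref{P_Growth}.
For~(\ref{T_Many_Yes}), write $\af = \gm_{\mu}$ and $\gm = \gm_{\ld}.$
By~(\ref{Eq_Fast}),
there is $l$ such that $\gm (n) \geq \af (n)$ for all $n > l.$
For $k > l,$ each element of the set $K_{\leq k}$ belonging to~$\af$
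factors as $s t,$
with $s$ in the set $K_{\leq l}$ belonging to~$\af$
and $t$ in the set $K_{\leq k}$ belonging to~$\gm.$
So (\ref{Eq_Norm}) gives
$\| x \|_{\af} \leq \af (1) \cdots \af (l) \| x \|_{\gm}$ for $x \in F.$
The identity map of $F$ therefore extends to the required homomorphism.
\end{proof}

\end{document}
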